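# Multiparty Compatibility by Local Views: A Short Proof and a Correction of the Characterisation of Global Session Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deniélou and Yoshida characterise global session types by communicating automata in two directions. Basic multiparty compatible systems have trace-equivalent global types, and well-formed global types have safe trace-equivalent systems. We treat both directions with one lemma about a global type whose nodes are labelled by configurations. The proof needs no causal chains, no induction on buffer bounds and no projection of run-time types. We also show that the first direction is false as printed: a compatible system of three machines has no equivalent global type. We prove that an equivalent type exists exactly when no sender can starve, which is decidable, and that one always exists if actions may overtake a loop of the type. The second direction is proved as printed.

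## 1 Introduction

A multiparty session type [10] describes a protocol by a single *global type*, whereas communicating finite state machines (CFSMs) [4] describe it one participant at a time. The main theorem of Deniélou and Yoshida [8, Theorem 4.3] connects the two. Writing $\approx$ for equality of traces over unbounded FIFO channels, it asserts:

- **(A)** Every basic, multiparty compatible system $S$ has a global type $G$ with $S\approx G$.
- **(B)** Every well-formed global type $G$ has a system $S$ with $S\approx G$ that is free from deadlocks, orphan messages and unspecified receptions.

The difficulty is that compatibility constrains only executions in which each message is received at once, while $\approx$ concerns all executions. In [8], (A) is approached through a diamond lemma, causal chains, input availability, stability and an induction on the buffer bound. It also relies on the proof of (B), which extends projection to types with messages in transit.

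**A counterexample to (A).** Consider three machines, written as local types:

$$
\mathtt A:\ \mu t.\,\mathtt B!\{a.t,\ b.\mathsf{end}\}\qquad
\mathtt B:\ \mu t.\,\mathtt A?\{a.t,\ b.\mathtt C?c.\mathsf{end}\}\qquad
\mathtt C:\ \mathtt B!c.\mathsf{end}. \tag{1.1}
$$

This system is multiparty compatible, and its natural global type is

$$
\mu t.\,\mathtt A\to\mathtt B:\{a.t,\ \ b.\,\mathtt C\to\mathtt B:c.\mathsf{end}\}. \tag{1.2}
$$

The machine $\mathtt C$ can send immediately. Under the transition rules of [8], a global type can match this only if $\mathtt C$'s message occurs at bounded depth on every branch. But then $\mathtt B$ must read that message after boundedly many $a$'s, whereas $\mathtt A$ may send any number of them. So neither (1.2) nor any other type is equivalent to (1.1). Example 4.1 gives the formal proof.

**Local views.** What a machine can do depends only on its state and its incoming queues, which we call its *view*. Suppose that we execute every path of a global type on a system. A participant's view does not change until the path first involves that participant. Hence the actions it can perform now are those that the type offers at its first occurrences. This matches type and system step by step, whatever the queues contain. It then remains only to check that the paths of the type can be executed and omit nobody.

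**Contributions and Outline.** Section 2 recalls CFSMs and proves the one commutation fact that we use. Section 3 proves the step lemma and deduces (B). Section 4 applies the same lemma to a synthesised type. Since (A) is false as printed, we prove it in two corrected forms:

- With the original rules, our type is equivalent to $S$ whenever any global type is. This happens exactly when no sender can starve.
- If one condition on the transitions of global types is relaxed, (A) holds for every basic compatible system.

Section 5 discusses related work. Appendix A checks three syntactic facts about projection. No result of [8] is assumed.

## 2 Communicating Finite State Machines

Fix a finite set $\mathcal P$ of participants and a finite alphabet of labels. An *action* is a send $pq!a$, whose subject is $p$, or a reception $pq?a$, whose subject is $q$. In both cases $p\ne q$.

**Definition 2.1 (basic system).** A *basic system* $S$ gives each $r\in\mathcal P$ a finite deterministic automaton over the actions with subject $r$. Each state is *final* (it has no transition), *sending* to a single participant, or *receiving* from a single participant.

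All systems below are basic. A *configuration* $s$ consists of a state of each machine and a queue $w_{pq}$ for each channel. A transition $pq!a$ from the current state of $p$ is always enabled, and appends $a$ to $w_{pq}$. A transition $pq?a$ from the current state of $q$ is enabled if $w_{pq}$ begins with $a$, and removes that letter.

We write $s\cdot u$ for the result of performing a word $u$ of actions, and $\mathit{Tr}(s)$ for the set of $u$ for which it is defined. A configuration is *stable* if its queues are empty, and *final* if moreover all its states are final. The initial configuration $s_0$ is stable, and $\mathit{Tr}(S)=\mathit{Tr}(s_0)$.

**Definition 2.2 (safety).** $S$ is *safe* if no reachable configuration is of the following kinds.

1. *Deadlock:* it is stable and every machine is receiving.
2. *Orphan message:* every state is final and some queue is non-empty.
3. *Unspecified reception:* some $q$ is receiving from $p$, the queue $w_{pq}$ is non-empty, and $q$ has no transition for its first letter.

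**Views and moves.** The *view* of $r$ consists of its state and its incoming queues. It determines which actions of $r$ are enabled. We call $r$ *done* if its state is final and its incoming queues are empty.

A *move* is either an *exchange* $pq!a\cdot pq?a$, whose *players* are $p$ and $q$, or a single reception $pq?a$, whose only player is $q$.

**Lemma 2.1 (locality).** *Let $m$ be a move with $s\cdot m$ defined, and let $r$ not be a player of $m$.*

1. *$r$ has the same view in $s$ and in $s\cdot m$.*
2. *If an action $\ell$ of $r$ is enabled in $s$, then $s\cdot\ell m$ and $s\cdot m\ell$ are defined and equal.*

*Proof.* The move changes only the states of its players and a queue leading to one of them. This gives (1). The only component that both $\ell$ and $m$ can touch is $w_{rq}$, when $m=rq?a$ and $\ell=rq!b$. That queue is then non-empty, so removing its first letter commutes with appending $b$. ∎

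## 3 Global and local types: the LTSs and projection

**Syntax.** Global and local types are given by

$$
\begin{aligned}
G&::=p\to q:\{a_i.G_i\}_{i\in I}\ \mid\ \mu t.G\ \mid\ t\ \mid\ \mathsf{end},\\
T&::=q!\{a_i.T_i\}_{i\in I}\ \mid\ p?\{a_i.T_i\}_{i\in I}\ \mid\ \mu t.T\ \mid\ t\ \mid\ \mathsf{end}.
\end{aligned}
$$

Here $p\neq q$, the set $I$ is finite and non-empty, and the $a_i$ are distinct. Global types are closed and guarded.

**LTS over global types.** During execution, $p\rightsquigarrow q:a.G$ records a message in transit. The rules of [8] are as follows.

- [GR1] $p\to q:\{a_i.G_i\}_i\xrightarrow{pq!a_j}p\rightsquigarrow q:a_j.G_j$.
- [GR2] $p\rightsquigarrow q:a.G\xrightarrow{pq?a}G$.
- [GR3] $\mu t.G$ has the transitions of $G[\mu t.G/t]$.
- [GR4] If $G_i\xrightarrow{\ell}G_i'$ for all $i$ and the subject of $\ell$ is neither $p$ nor $q$, then $p\to q:\{a_i.G_i\}_i\xrightarrow{\ell}p\to q:\{a_i.G'_i\}_i$.
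- [GR5] If $G\xrightarrow{\ell}G'$ and the subject of $\ell$ is not $q$, then $p\rightsquigarrow q:a.G\xrightarrow{\ell}p\rightsquigarrow q:a.G'$.

In [8] the construct $\rightsquigarrow$ also stores the unselected branches. No rule uses them, so we drop them.

We unfold recursion and regard a type as a possibly infinite *tree* whose edges are moves. There are three kinds of node.

| Node | Outgoing edges | Players | Actions offered |
|---|---|---|---|
| $p\to q:\{a_i\}_i$ | $pq!a_i\cdot pq?a_i$ for each $i$ | $p,q$ | the $pq!a_i$ |
| $p\rightsquigarrow q:a$ | $pq?a$ | $q$ | $pq?a$ |
| $\mathsf{end}$ | none | none | none |

To *fire* an offered action is to apply [GR1] or [GR2] at that node. A path is *maximal* if it is infinite or ends in a leaf.

The *$r$-front* of a tree is the set of nodes where $r$ plays for the first time on the path from the root. A node is *$r$-early* if $r$ plays neither there nor at any ancestor.

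**Definition 3.1 (steps).** Let $\ell$ have subject $r$. There is a *relaxed step* $G\overset{\ell}{\Rightarrow}G'$ if the $r$-front is non-empty, all its nodes offer $\ell$, and $G'$ results from firing $\ell$ at all of them. The step is *strict* if every maximal path from the root meets the front.

Strict steps are exactly the transitions given by [GR1–5]. Indeed, a derivation descends by [GR3–5] through all the early nodes and stops by [GR1,2] at the front. By König's lemma, there are finitely many early nodes when every maximal path meets the front.

Both kinds of step are deterministic. We write $S\approx G$ if $\mathit{Tr}(S)$ is the set of traces of $G$ under strict steps, as in [8]. We write $S\approx_{\rm rel}G$ for the same statement with relaxed steps. For example, (1.2) performs $\mathtt{CB}!c$ by a relaxed step, but not by a strict one.

**Fitting a type to a configuration.** The whole proof uses the following invariant.

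**Definition 3.2 (fit).** A tree $G$ *fits* $s$ if its nodes $x$ can be labelled with configurations $s_x$, with $s$ at the root, so that:

- **(F1)** $s_y=s_x\cdot m$ for each edge $m$ from $x$ to $y$.
- **(F2)** At a node $x$ of the form $p\to q$, the queue $w_{pq}$ is empty in $s_x$, and $x$ offers every send that $p$ can perform in $s_x$.
- **(F3)** Every participant that is not done in $s_x$ plays at or below $x$.

The fit is *tight* if also:

- **(F4)** Every participant with an enabled action in $s_x$ plays on every maximal path from $x$.

Conditions (F1) and (F2) have the following consequence.

> $(\ast)$ If $r$ plays at $x$, then the actions of $r$ enabled in $s_x$ are exactly the actions of $r$ offered by $x$.

For the sender at $p\to q$, this is immediate. The receiver at $p\to q$ is waiting on the empty queue $w_{pq}$, so it has no enabled action. The receiver at $p\rightsquigarrow q:a$ is waiting on a queue that begins with $a$, so it has only $pq?a$.

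**Lemma 3.1 (step).** *Let $G$ fit $s$. An action $\ell$ is enabled in $s$ if and only if $G\overset{\ell}{\Rightarrow}G'$ for some $G'$, and then $G'$ fits $s\cdot\ell$. If the fit is tight, then the step is strict and the new fit is tight.*

*Proof.* Let $r$ be the subject of $\ell$. "Early" and "front" refer to $r$. By Lemma 2.1(1), $r$ has the same view in $s$ as at every early or front node. If the front is empty, then $r$ is done by (F3), and neither $s$ nor $G$ can perform $\ell$. Otherwise, by $(\ast)$, each front node offers $\ell$ if and only if $\ell$ is enabled in $s$. This proves the equivalence.

Now let $\ell$ be enabled. Call a node of $G'$ *late* if it lay strictly below the front in $G$. Late nodes keep their subtrees, and we let them keep their labels, so they inherit all the conditions. Every other node $x$ of $G'$ is either early or a front node changed by [GR1]. We label it $s_x\cdot\ell$. Thus whatever takes the place of a front node $x$ is labelled $s_x\cdot\ell$, and the root is labelled $s\cdot\ell$. We check the conditions at the nodes that are not late.

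(F1) For an edge leaving an early node, this is Lemma 2.1(2). At a node changed by [GR1], the selected edge has just lost its first action $\ell$.

(F2) Only early nodes $p\to q$ are concerned. There $r\notin\{p,q\}$, so $\ell$ changes neither the state of $p$ nor $w_{pq}$.

(F3) Since $r$ is not done at any early node, (F3) for $G$ gives a front node below each of them. So in $G'$ some path leads from $x$ to a late node $y$. A participant that does not play at or below $x$ in $G'$ is done at $y$. By Lemma 2.1(1) it has the same view at $x$, so it is done there too.

(F4) Suppose that the fit of $G$ is tight. Then (F4) at the root says that the step is strict. So every maximal path from $x$ in $G'$ contains a late node $y$. A participant that does not play on this path has no enabled action at $y$. By Lemma 2.1(1) it has none at $x$. ∎

**Theorem 3.1 (traces and safety).** *If $G$ fits $s_0$, then $S$ is safe and $S\approx_{\rm rel}G$. If the fit is tight, then also $S\approx G$.*

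*Proof.* Induction on traces with Lemma 3.1 gives the equivalences. It also shows that every reachable $s$ is fitted by some tree.

If $s$ is not final, some participant is not done. By (F3) the root is then not $\mathsf{end}$, and by (F1) some action is enabled. This excludes deadlocks and orphan messages.

Suppose that $q$ is receiving from $p$ in $s$ and that $w_{pq}$ is non-empty. By (F3) the $q$-front contains a node, and there $q$ has the same view as in $s$. By (F1), $q$ takes part in a move from that node, so it accepts the first letter of $w_{pq}$. ∎

**Projection.** As in [8], the projection $G{\upharpoonright}r$ is defined by $t{\upharpoonright}r=t$, $\mathsf{end}{\upharpoonright}r=\mathsf{end}$, and

$$
(p\to q:\{a_i.G_i\}_i){\upharpoonright}r=
\begin{cases}
q!\{a_i.G_i{\upharpoonright}r\}_i& r=p,\\
p?\{a_i.G_i{\upharpoonright}r\}_i& r=q,\\
\bigsqcup_i G_i{\upharpoonright}r&\text{otherwise,}
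\end{cases}
\qquad
(\mu t.G){\upharpoonright}r=
\begin{cases}
\mathsf{end}&G{\upharpoonright}r=t,\\
\mu t.(G{\upharpoonright}r)&\text{otherwise.}
\end{cases}
$$

The merge $\sqcup$ is partial. Two receptions from the same participant merge by taking the union of their branches and merging the continuations of common labels. In all other cases the arguments must have the same outermost constructor, with the same peer, labels or variable, and they are merged componentwise. $G$ is *well-formed* if all its projections are defined.

A closed local type unfolds to a tree with finitely many distinct subtrees. A type that unfolds without reaching an action, such as $\mu t.\mu t'.t$, is read as $\mathsf{end}$. These subtrees are the states of a basic machine. Let $S_G$ be the system formed in this way from the projections of $G$.

Write $T\preceq T'$ if $T$ is obtained from $T'$ by deleting branches of receptions, leaving at least one branch at each. This relation is transitive, both on terms and on trees.

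**Lemma 3.2 (projection).** *Let $G$ be well-formed, and read its projections as trees.*

1. *If $G=p\to q:\{a_i.G_i\}_i$ and $r\notin\{p,q\}$, then $G_i{\upharpoonright}r\preceq G{\upharpoonright}r$.*
2. *If $G=\mu t.H$, then $H[G/t]$ is well-formed and has the same projections as $G$.*
3. *If $G{\upharpoonright}r\ne\mathsf{end}$, then $r$ plays on every maximal path from the root of $G$.*

The three structural inductions are in Appendix A.

**Proposition 3.1 (projections fit).** *A well-formed $G$ tightly fits the initial configuration of $S_G$.*

*Proof.* By Lemma 3.2(2), the subtree at each node $x$ is denoted by a well-formed term $G_x$ that does not begin with $\mu$. We label the nodes from the root downwards, maintaining the following invariant: $s_x$ is stable, and for every $r$,

$$G_x{\upharpoonright}r\ \preceq\ \text{the state of $r$ in }s_x .$$

At the root we have equality. Let $G_x=p\to q:\{a_i.G_i\}_i$. By the invariant, $p$ can send exactly the $a_i$ to $q$, and $q$ accepts all of them. So each exchange can be performed, and (F1) and (F2) hold. The invariant passes to the children by the definition of $\preceq$ for $p$ and $q$, and by Lemma 3.2(1) for the other participants.

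If $r$ is not done in the stable configuration $s_x$, its state is not final, so $G_x{\upharpoonright}r\neq\mathsf{end}$. Lemma 3.2(3) now gives both (F3) and (F4). ∎

Together with Theorem 3.1, this proves (B).

## 4 Completeness and synthesis

**Multiparty compatibility.** A *run* is a finite or infinite sequence of exchanges that can be performed from a stable configuration. A configuration is *synchronous* if a run from $s_0$ reaches it. Synchronous configurations are stable, so there are finitely many.

A pair $(p,q)$ is *ready* if $p$ is sending to $q$ and $q$ is receiving from $p$. In a stable configuration only ready pairs can exchange, and distinct ready pairs are disjoint. Hence, along a run, the two members of a ready pair stay in their states until they exchange with each other.

**Definition 4.1 (multiparty compatibility [8, Definition 4.2]).** Consider any stable $s$ that is reachable with at most one message in each queue at all times. Consider any participant $r$ and any sequence $\ell_1\cdots\ell_k$ of actions of its machine from its state in $s$. $S$ is *multiparty compatible* if the other machines can always perform, from their states in $s$, a sequence $\varphi_1\bar\ell_1\cdots\varphi_k\bar\ell_k$. Here $\bar\ell$ is $\ell$ with $!$ and $?$ swapped, and each $\varphi_j$ is a possibly empty sequence of exchanges not involving $r$.

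We need only a weaker property.

**Definition 4.2 (synchronous compatibility).** $S$ is *synchronously compatible* if, in every synchronous configuration $s$:

- **(C1)** If $(p,q)$ is ready, then $q$ accepts every label that $p$ can send.
- **(C2)** Every participant whose state is not final plays in some run from $s$.

**Lemma 4.1 (compatibility).** *A multiparty compatible system is synchronously compatible.*

*Proof.* Apply Definition 4.1 to a synchronous $s$ with $k=1$. Then $\varphi_1$, followed by the exchange formed by $\ell_1$ and $\bar\ell_1$, is a run in which $r$ plays. This gives (C2). If $(p,q)$ is ready and $\ell_1=pq!a$, then $q$ cannot move during $\varphi_1$, because it waits for $p$. So $q$ already accepts $a$ in $s$, which gives (C1). ∎

*Remark 4.1.* Later accounts require only one reception of each receiving state to be matched (see [3] and [11, §3.1]). The proof of Lemma 4.1 covers that reading too.

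**Synthesis.** Let $S$ be synchronously compatible, and arrange $\mathcal P$ in a cycle. For a synchronous $s$ and $k\in\mathcal P$, set $G(s,k)=\mathsf{end}$ if no pair is ready in $s$. Otherwise, let $(p,q)$ be the ready pair whose sender comes first after $k$ in the cycle, and set

$$
G(s,k)=p\to q:\{\,a.\,G(s\cdot pq!a\cdot pq?a,\ p)\,\}_{a}, \tag{4.1}
$$

where $a$ ranges over the labels that $p$ can send. These exchanges can be performed by (C1).

This is a finite system of guarded equations. Expand it from $(s_0,k_0)$, for any fixed $k_0$, and close each branch with a recursion variable when an argument $(s,k)$ repeats. The result is a global type $G_S$.

The schedule is fair in the following sense.

> **(J)** On every maximal path from a node $G(s,k)$, each pair that is ready in $s$ exchanges.

Indeed, until the pair exchanges it stays ready, so the path cannot end. Each choice of another pair moves $k$ strictly closer to its sender.

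**Proposition 4.1 (synthesis).** *If $S$ is synchronously compatible, then $G_S$ fits $s_0$. Conversely, if some global type fits $s_0$, then $S$ is synchronously compatible.*

*Proof.* Label each node $G(s,k)$ with $s$. Conditions (F1) and (F2) hold by construction.

For (F3), let $r$ not be done at a node $x$. By (C2), $r$ plays in a finite run $v$ from $s_x$. We walk down from $x$, keeping $v$ a run from the current configuration. At a node $p\to q$ there are two cases.

- If $p$ or $q$ plays in $v$, the first such exchange is between $p$ and $q$. It commutes with the exchanges before it, which involve other machines. Follow its edge and delete it from $v$.
- Otherwise follow any edge. This does not affect the machines used by $v$.

While $v$ is non-empty, its first exchange belongs to a ready pair, so by (J) that exchange is eventually deleted. Thus every exchange of $v$ occurs on our path, and $r$ plays on it.

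For the converse, let $s$ be synchronous. By Lemma 3.1 some tree fits $s$. This tree has no $\rightsquigarrow$ node, since a topmost one would carry a stable configuration, contrary to (F1). So its paths are runs, and (F3) gives (C2). If (C1) failed, one send would produce an unspecified reception, contrary to Theorem 3.1. ∎

By Theorem 3.1, we now have (A) for relaxed steps. It remains to determine when (A) holds for strict steps.

**Definition 4.3 (starvation).** An infinite run from $s_0$ is *just* if every pair that is ready at some point exchanges after that point. $S$ *starves a sender* if there is a just run along which, from some point on, some participant is in a sending state and never plays.

**Proposition 4.2 (starvation).**

1. *If $S$ is synchronously compatible and starves no sender, then $G_S$ fits $s_0$ tightly.*
2. *If $S\approx G$ for some global type $G$, then $S$ starves no sender.*

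*Proof.* (1) Suppose that (F4) fails for $r$ on a maximal path from $x$. Since $s_x$ is stable, $r$ is sending there, and it keeps its state along the path. The path is infinite, because everyone is done at a leaf by (F3). Together with the path from the root to $x$, it forms a run that is just by (J) and starves $r$.

(2) Suppose that a just run starves $r$. Let $s_n$ and $H_n$ be the configuration and the tree reached from $s_0$ and $G$ by its first $n$ exchanges. By determinism, $s_n$ and $H_n$ have the same traces. Consider only those $n$ from which $r$ is sending and never plays.

Since $r$ can send in $s_n$, the tree $H_n$ has a strict step with subject $r$. So the number $N_n$ of its $r$-early nodes is finite. The remaining exchanges fire only nodes at which $r$ does not play. They therefore create no $r$-early nodes, and $N_n$ never increases.

The root of $H_n$ is not $\mathsf{end}$. It is not a $\rightsquigarrow$ node either, because the stable $s_n$ enables no reception. So it is some $p\to q$. Its exchanges are traces of $H_n$, hence of $s_n$, so $(p,q)$ is ready in $s_n$.

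By justness this pair exchanges later. In particular $r\notin\{p,q\}$, and the root is $r$-early. The intervening exchanges involve neither $p$ nor $q$ and leave the root in place. The exchange of $(p,q)$ then deletes it. Thus $N_n$ decreases infinitely often, which is impossible. ∎

**Example 4.1 (failure of (A) as printed).** System (1.1) has three reachable stable configurations: the initial one, the one after $b$ is exchanged, and the final one. In each of them, Definition 4.1 holds:

- Every action sequence of $\mathtt A$ is matched directly by $\mathtt B$.
- Every action sequence of $\mathtt B$ is matched directly by $\mathtt A$ and $\mathtt C$.
- The action $\mathtt{CB}!c$ is matched by $\mathtt B$, with $\varphi_1=\mathtt{AB}!b\cdot\mathtt{AB}?b$ in the initial configuration and $\varphi_1$ empty in the second.

So the system is basic and multiparty compatible. The run $(\mathtt{AB}!a\cdot\mathtt{AB}?a)^\omega$ is just, since only $(\mathtt A,\mathtt B)$ is ever ready, and it starves the sender $\mathtt C$. By Proposition 4.2(2), no global type, well-formed or not, satisfies $S\approx G$.

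We can now state the characterisation.

**Theorem 4.1 (soundness and completeness).**

1. *Let $S$ be basic and multiparty compatible, or merely synchronously compatible. Then $S$ is safe, and the computable global type $G_S$ satisfies $S\approx_{\rm rel}G_S$. Moreover, the following conditions are equivalent and decidable:*
   - *(i) $S\approx G$ for some global type $G$;*
   - *(ii) $S$ starves no sender;*
   - *(iii) $S\approx G_S$.*
2. *Let $G$ be well-formed. Then $S_G$ is basic, synchronously compatible and safe, and both $S_G\approx G$ and $S_G\approx_{\rm rel}G$ hold.*

*Proof.* (1) Safety and $S\approx_{\rm rel}G_S$ follow from Lemma 4.1, Proposition 4.1 and Theorem 3.1. Proposition 4.2 and Theorem 3.1 give

$$\text{(i)}\Rightarrow\text{(ii)}\Rightarrow G_S\text{ fits $s_0$ tightly}\Rightarrow\text{(iii)}\Rightarrow\text{(i)}.$$

Tightness fails exactly when the finite graph of the equations (4.1) has a reachable cycle on which some participant is in a sending state and does not play. This is decidable.

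(2) Apply Proposition 3.1, then Theorem 3.1 and the converse in Proposition 4.1. ∎

## 5 Conclusion and related work

Both directions of the characterisation are instances of Lemma 3.1. Unbounded queues enter only through Lemma 2.1, and the two fits are constructed using stable configurations alone. In particular, the synthesised type is never projected. As in (A), we do not require it to be well-formed. We do not address the separate search for a well-formed type in [8, Theorem 4.2], nor the liveness claim and the generalised types of that paper.

The closest work on synthesis is by Pischke and Yoshida [14]. They infer a global type from a safe and live typing context by a round-robin schedule, and prove that it is projectable and has the same synchronous traces. The schedule in (4.1) is the same idea. Fair scheduling also appears in the algorithm of [8] and in the completeness theorem of van Glabbeek, Höfner and Horne [9], from whom we take the notion of justness. The types in [14] are *balanced*: every participant of a subterm is unavoidable in it. Ours need not be, as Theorem 4.1 permits a receiver to wait forever.

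The asynchronous correspondence between a type and its projections has been mechanised in Zooid [5], extended to asynchronous subtyping by Pischke, Masters and Yoshida [13], and studied for general classes of projections by Masters and Yoshida [12]. The shortest route towards (A) that we know in the literature would combine [14] with such a correspondence. With [13], this means coinductive projection of the synthesised type, projection of messages in transit, subtyping, and depth functions for balanced types. These tools yield results about processes that we do not attempt, but Lemma 3.1 needs none of them, and it also covers unbalanced types.

Definition 3.2 is in the spirit of type systems that assign global types directly to networks [2,6,7]. Condition (F3) corresponds to the condition on players in [7]. The preorder $\preceq$ is the subtyping of [8, Appendix A]. Relaxed steps are a variant of the coinductive semantics that Barbanera, Dezani-Ciancaglini and de'Liguoro [2] introduced for unbalanced types; see [1] for an asynchronous calculus.

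Loops such as (1.2) are standard examples of unbalanced types [2,14]. We have not found it recorded that one of them refutes (A), nor have we found the exact criterion of Theorem 4.1. These two results, and the reduction of both directions to Lemma 3.1, are the contributions of this paper.

## A Appendix for Section 3

**Proof of Lemma 3.2.** The inductions range over possibly open terms.

(1) By induction on the definition of $\sqcup$, each argument of a merge is $\preceq$ the result, as a term. If $T\preceq T'$ and $U\preceq U'$, then $T[U/t]\preceq T'[U'/t]$. So $\preceq$ is preserved by unfolding both sides, and passes from closed terms to their trees.

(2) The same induction shows that $U\sqcup U=U$. It also shows that, for closed $U$,

$$T_1[U/t]\sqcup T_2[U/t]=(T_1\sqcup T_2)[U/t]$$

whenever $T_1\sqcup T_2$ is defined. Since $G{\upharpoonright}r$ is closed, induction on $H$ now gives

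$$(H[G/t]){\upharpoonright}r=(H{\upharpoonright}r)[G{\upharpoonright}r/t].$$

At an inner binder $\mu t'$ we use that substituting a closed term for $t\neq t'$ does not change whether a term equals $t'$. For $G=\mu t.H$, the right-hand side is $G{\upharpoonright}r$ itself if $H{\upharpoonright}r=t$, and is its one-step unfolding otherwise.

(3) We show by induction on $H$ that, if the term $H{\upharpoonright}r$ contains an action, then every root-to-leaf path in the syntax of $H$ meets a communication involving $r$.

- For $t$ and $\mathsf{end}$ the claim is vacuous.
- For $\mu t.H'$ it follows from the claim for $H'$.
- For a communication involving $r$ it is immediate.
- For any other communication, the merge contains an action. So does each of its arguments, since $\preceq$ never deletes all the branches of a reception. The induction hypothesis therefore applies to every branch.

Finally, if the tree $G{\upharpoonright}r$ is not $\mathsf{end}$, then the term contains an action. Every maximal path from the root of the unfolded $G$ begins by following a root-to-leaf path of its syntax, and so meets $r$. ∎
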